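\documentclass[12pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Eth}{\mathbb{E}^{3}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\res}{res}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large A minimal integrity basis for Killing tensors\\ of valence two in Euclidean space}\\[2ex]
{\large Claude. Autonomous unpublished manuscript}
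\end{center}

\begin{quote}
{\small\textbf{Abstract.} The algebra of polynomial invariants of valence-two Killing tensors in Euclidean three-space, under orientation-preserving isometries, is shown to be minimally generated by 44 explicit invariants of degree at most 15. The result is applied to the equivalence problem for these tensors.}
\end{quote}

\section{Introduction}

Since the work of Gordan and Hilbert, the first question asked about a group acting on a vector space has been to find an \emph{integrity basis}: a finite list of invariants in which every polynomial invariant is a polynomial. For the Euclidean group the question goes back to Klein's view of geometry. It is complicated by the fact that the group is not reductive.

The twenty-dimensional space $\mathcal{K}^2(\Eth)$ of valence-two Killing tensors is the representation of the orientation-preserving isometry group $I(\Eth)$ that governs orthogonal separation of variables. Horwood, McLenaghan and Smirnov \cite{HMS} found by computer fifteen invariants of degree at most five, one of which is the trace of a redundant parameter. Their Theorem~5.1 states that, where the action is free and regular, every invariant is \emph{locally an analytic function} of these. The problem was later treated by means of covariants by Horwood \cite{H} and by moving frames in \cite{MMS}. To our knowledge no integrity basis has been found.

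Integrity bases are known in two neighbouring cases. Killing tensors on the three-sphere are algebraic curvature tensors in dimension four. For these Sneddon \cite{Sn} obtained 38 generators, which Lim and Carminati \cite{LC} proved minimal. His result does not pass to the flat limit, since the limits of a set of generators need not generate. Joint invariants of several Killing \emph{vectors} in $\Eth$ are studied in \cite{DD,Tw}.

\begin{quote}
\textit{We show that every polynomial $I(\Eth)$-invariant of $\mathcal{K}^2(\Eth)$ is a polynomial in 44 explicit invariants of degree at most 15. Neither the number nor the degree can be lowered.}
\end{quote}

This is theorem~\ref{main}. It is global and needs no hypothesis on the orbits. The proof uses no machine computation.

Three known ideas enter. We pass to a reductive group by the transfer principle \cite{Gr}, adjoining a quaternary quadric as is done for Killing vectors in \cite{Tw}. We recognize bases of modules of covariants by a determinant criterion of the kind introduced by Saito \cite{Sa}. Finally, we prove generation by showing that a subalgebra is stable under a Laplacian, following Mendes and Radeschi \cite{MR}.

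Section~\ref{s2} sets up the theory. Section~\ref{s3} constructs the generators, and section~\ref{s4} proves the one decomposability statement on which their completeness depends. The main theorem is obtained in section~\ref{s5} and applied in section~\ref{s6}. Section~\ref{s7} contains concluding remarks.

\section{Invariant theory of Killing tensors and three-forms}\label{s2}

\subsection{Reduction to a reductive group}

Let $V$ be the space of Killing vectors, with its usual basis of translations $X_i$ and rotations $R_i$. It carries the invariant form $\langle X_i,R_j\rangle=\delta_{ij}$, $\langle X_i,X_j\rangle=\langle R_i,R_j\rangle=0$. The Killing tensor $A^{ij}X_i\odot X_j+2B^{ij}X_i\odot R_j+C^{ij}R_i\odot R_j$ corresponds to the self-adjoint operator
\[
x=\begin{pmatrix}B&A\\ C&B^t\end{pmatrix}.
\]
The identity operator represents the zero tensor. Thus $\mathcal{K}^2(\Eth)$ is the trace-free part of the space $\fp$ of self-adjoint operators. We retain the trace until section~\ref{s5}.

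Now complexify and put $G=SO(V)=SL(4,\C)/\pm1$. Here $V=\Lambda^2\C^4$, and $I(\Eth)$ acts on $\C^4$ by affine matrices. The Hodge operator $\star$, which is real and satisfies $\star^2=1$, splits $\Lambda^3V$ into two dual summands $W$ and $W'$. These are the two spaces of quaternary quadrics.

Each summand has one $I(\Eth)$-invariant line. One line is spanned by the Euclidean metric, of rank three, and the other by the square of the plane at infinity. The invariant three-forms $X_1\wedge X_2\wedge X_3$ and
\[
\om_0(u,v,w)=\langle[u,v],w\rangle
\]
have different weights under dilations, so they span these lines. The first is a highest weight vector and so has rank one. Hence $\om_0$ is the metric. We orient $V$ so that $\om_0\in W=\ker(\star-1)$.

For $\om\in W$ put, in an orthonormal basis,
\begin{equation}\label{J}
J_{rs}=\sum_{k<l}\om_{rkl}\om_{skl},\qquad \delta=\tfrac16\tr J^2 .
\end{equation}
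Then $J^2=\delta\cdot1$, as one sees on the open orbit of $G\times\C^*$, represented by $e_{123}+ie_{456}$. The quartic invariant $\delta$ is a non-zero multiple of the determinant of the quadric. Let
\[
\cR=\C[\fp\times W]^G=\bigoplus_{w\ge0}\cR_w ,
\]
where $\cR_w$ has degree $2w$ in $\om$. We call $w$ the \emph{weight}. The word \emph{degree} refers to $x$ unless otherwise stated.

\begin{proposition}\label{transfer}
Setting $\om=\om_0$ gives an isomorphism $\cR/(\delta)\cong\C[\fp]^{I(\Eth)}$.
\end{proposition}

\begin{proof}
The stabilizer of $\om_0$ in $G$ is the complexification $G_0$ of $I(\Eth)$. Its orbit consists of the quadrics of rank three, and has complement of codimension two in the normal hypersurface $\delta=0$. So $\C[G/G_0]=\C[W]/(\delta)$. Now $\C[\fp]^{G_0}=(\C[\fp]\otimes\C[G/G_0])^G$, and taking $G$-invariants is exact.
\end{proof}

\subsection{Restriction to diagonal operators}

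An invariant is determined by its values at $x=\mathrm{diag}(\la_1,\dots,\la_6)$. Put $S=\C[\la_1,\dots,\la_6]$. The ring $P=\cR_0$ consists of the symmetric polynomials and is generated by $t_k=\tr x^k$, $k\le6$. Let $P_+$ be its maximal homogeneous ideal and $\chi$ the characteristic polynomial of $x$. For a triple $I$ with complement $I^c$, and for $\om\in W$, $\eta\in W'$, we have
\begin{equation}\label{sd}
\om_{I^c}=i\sgn(I,I^c)\,\om_I,\qquad \eta_{I^c}=-i\sgn(I,I^c)\,\eta_I .
\end{equation}
Thus $W$ and $W'$ have coordinates $y_\alpha$ and $\eta_\alpha$, indexed by the ten \emph{bisections} $\alpha=I|I^c$.

We use Sylvester's terms: a \emph{duad} is a pair of indices, and a \emph{syntheme} is one of the fifteen partitions of the indices into three duads. A syntheme determines a \emph{tetrad}, consisting of the four bisections that split each of its duads, and the complementary \emph{hexad}. For $\sigma=12|34|56$ the corresponding monomials are
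\[
T=\om_{135}\om_{136}\om_{235}\om_{236},\qquad
H=\om_{123}\om_{124}\om_{125}\om_{126}\om_{134}\om_{156}.
\]

Let $M\subset G$ be the group of diagonal matrices. A monomial is $M$-invariant exactly when the set of bisections occurring an odd number of times is empty, a tetrad, a hexad, or the set of all ten. Indeed, these 32 sets make up the kernel of the surjection $\mathbb F_2^{10}\to\mathbb F_2^6/(1,\dots,1)$. Consequently
\begin{equation}\label{mon}
\C[W]^M\ \text{is generated by the squares $y_\alpha^2$, the tetrads and the hexads.}
\end{equation}

Permutations of the indices lift to signed permutation matrices in $G$. Hence the coefficient of a monomial in an invariant is a semi-invariant of the stabilizer of that monomial in $S_6$. It determines the coefficients of all conjugate monomials.

We recall the following standard fact (see \cite{St}). For $N\subset S_6$ of index $r$ and a character $\varepsilon$ of $N$, the $\varepsilon$-semi-invariants in $S$ form a free $P$-module of rank $r$. The degrees of a homogeneous basis have sum
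\begin{equation}\label{gut}
\tfrac r2\Big(15-\sum\varepsilon(s)\Big),\qquad s\ \text{running over the transpositions in }N .
\end{equation}

In any contraction of copies of $\om$ and $\eta$ we may insert a \emph{label}. This is a polynomial over $P$ in the eigenvalues attached to the indices. The result is a polynomial covariant, because $\la_r^a$ stands for $x^a$.

For $r\ne s$, let $k,l,m,n$ be the remaining indices. By \eqref{sd}, the terms $kl$ and $mn$ of $J_{rs}$ in \eqref{J} are equal. The quantity $\rho=\la_k\la_l+\la_m\la_n$ is a polynomial over $P$ in $\la_r,\la_s,\la_k,\la_l$. So every factor $J$ carries a variable $\rho$ that may be used in a label.

Suppose that the terms of a labelled contraction which produce a given monomial form a single orbit of its stabilizer. Then, by equivariance, the coefficient of the monomial is a non-zero constant times the projection of the label onto the semi-invariants. We refer to this as \emph{averaging}.

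\subsection{A criterion for a basis}

Let $U$ be a $G$-module, and let $U_j$ be its weight spaces for the rotations of the plane $e_1e_2$. Put
\[
c(U)=\sum_{m>0}m\dim(U_{2m}\oplus U_{-2m})^M .
\]
At diagonal $x$ a covariant $\fp\to U$ takes values in $U^M$. So a family of $\dim U^M$ covariants has a determinant in $S$.

\begin{lemma}\label{saito}
This determinant is divisible by $\prod_{i<j}(\la_i-\la_j)^{c(U)}$. If it is non-zero, and the covariants are homogeneous with degrees summing to $15c(U)$, then they form a $P$-basis of all covariants.
\end{lemma}

\begin{proof}
Restrict a covariant to matrices $\left(\begin{smallmatrix}a+u&v\\v&a-u\end{smallmatrix}\right)\oplus\mathrm{diag}(\la_3,\dots,\la_6)$. Its components in $U_{\pm2m}$ are divisible by the $m$th power of $u+iv$ or of $u-iv$. At $v=0$ they are therefore divisible by $(\la_1-\la_2)^m$. This proves the first claim.

Under the further hypothesis, Cramer's rule expresses every covariant with coefficients in $S$. These coefficients are unique, and hence symmetric.
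\end{proof}

To compute $c(U)$, average over the eight even sign changes of the indices $3,\dots,6$. Combined with a rotation, the identity has on $W$ and on $W'$ the eigenvalue $1$ four times and each of $q^{\pm1}$ three times. The change of all four signs makes the same contribution. The other six elements have eigenvalues $1,1,-1,-1,q^{\pm1},-q^{\pm1},-q^{\pm1}$.

Let $c_1$ and $c_2$ be the values of $\sum_{m>0} m\,[q^{2m}]$ on the two resulting characters of $U$. Then $c=(c_1+3c_2)/4$, and expansion gives table~\ref{tc}. The same values hold for the dual modules.

\begin{table}[ht]\centering
\caption{The numbers $c(U)$.}\label{tc}
\begin{tabular}{lccccc}\hline\hline
$U$&$S^2W$&$S^4W$&$S^6W$&$S^3W\otimes W'$&$S^5W\otimes W'$\\\hline
$c_1$&6&120&1110&330&4095\\
$c_2$&2&12&46&10&47\\
$c$&3&39&312&90&1059\\\hline\hline
\end{tabular}
\end{table}

\section{Invariants of weight at most three}\label{s3}

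\subsection{Weight one}

A symmetric polynomial $f$ in three variables defines an operator
\[
f[x]=f(x\otimes1\otimes1,\ 1\otimes x\otimes1,\ 1\otimes1\otimes x)
\]
on $\Lambda^3V$. We obtain an invariant $\theta_f$ and an invariant vector field $Z_f$:
\begin{equation}\label{thetaZ}
\theta_f=\langle\om,f[x]\om\rangle,\qquad Z_f:\quad \dot x=0,\quad \dot\om=(1+\star)f[x]\om .
\end{equation}
At diagonal $x$ we have $\theta_f=\sum_\alpha(f(\la_I)-f(\la_{I^c}))y_\alpha^2$, while $Z_f$ multiplies $y_\alpha$ by $f(\la_I)+f(\la_{I^c})$.

The ring $S^{S_3\times S_3}$ has a $P$-basis of Schur polynomials $s_\nu(\la_I)$, with $\nu$ inside the $3\times3$ square. Modulo $P_+$ we have $s_\nu(\la_{I^c})=(-1)^{|\nu|}s_{\nu'}(\la_I)$. So the part that is odd under $I\leftrightarrow I^c$ has the basis $s_\nu(\la_I)-s_\nu(\la_{I^c})$, where $\nu$ runs over
\begin{equation}\label{nu}
(1),\ (2),\ (3),\ (21),\ (31),\ (32),\ (311),\ (33),\ (331),\ (333).
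\end{equation}
The degrees sum to $45=15\cdot3$. By lemma~\ref{saito}, the ten invariants $\theta_\nu=\theta_{s_\nu}$ form a $P$-basis of $\cR_1$.

The $P$-module $\cZ$ spanned by the fields $Z_f$ is isomorphic to the even part. It has rank ten and, by \eqref{gut}, degree sum $45$.

For a symmetric polynomial $\Psi$ in two variables, write $Z_\Psi$ for $Z_f$, where $f$ is the sum of $\Psi$ over the three pairs of variables. Write $Z_{ab}$ when $\Psi(u,v)=u^av^b+u^bv^a$. All these fields commute.

\subsection{The ring of a syntheme}

Let $\Lambda\subset S$ be the ring of invariants of the stabilizer of $\sigma=12|34|56$. For a duad $D=\{k,l\}$ put $b_D=\la_k\la_l$, and let
\[
\tau_{ab}=\sum_{\{k,l\}\in\sigma}(\la_k^a\la_l^b+\la_k^b\la_l^a),\qquad \pi=\sum_{D\in\sigma}b_D=\tfrac12\tau_{11}.
\]

\begin{lemma}\label{Lam}
The following fifteen elements form a $P$-basis of $\Lambda$:
\begin{equation}\label{list}
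\begin{gathered}
1,\ \tau_{11},\ \tau_{12},\ \tau_{13},\ \tau_{22},\ \tau_{23},\ \tau_{24},\ \tau_{33},\ \tau_{25},\ \tau_{35},\\
\tau_{11}\tau_{22},\ \tau_{11}\tau_{24},\ \tau_{11}\tau_{25},\ \tau_{11}\tau_{35},\ \tau_{11}^2\tau_{35}.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
The permutation representation on synthemes is $(6)+(42)+(222)$. Its fake degrees show that $\Lambda/P_+\Lambda$ has a basis in degrees
\[
0;\qquad 2,3,4,4,5,6,6,7,8;\qquad 6,8,9,10,12.
\]
It suffices to show that \eqref{list} spans this quotient.

Let $\cL$ be the $P$-module of sums $\sum_{D\in\sigma}\varphi(D)$, where $\varphi$ is a symmetric polynomial in two eigenvalues. Let $D',D''$ be the other duads of $\sigma$. The invariants of the pair $(\sigma,D)$ are spanned, over functions of $D$ and $P$, by the powers $0,1,2$ of $b_{D'}+b_{D''}=\pi-b_D$. Averaging gives $\Lambda=\cL+\pi\cL+\pi^2\cL$.

Modulo $P_+$, the powers $\la_k^6$ vanish, and so do the complete symmetric polynomials $h_j(\la_k,\la_l)$ for $j\geq5$. Hence $\cL$ is spanned by the first ten elements of \eqref{list}, and
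\[
\tau_{14}+\tau_{23}\equiv0,\qquad \tau_{15}+\tau_{24}+\tfrac12\tau_{33}\equiv0 .
\]

A symmetric function of the four eigenvalues outside $D$ is a function of $D$ over $P$. This has two consequences. First, $\pi\tau_{1b}\in\cL$ for all $b$. Second, $\beta=\sum_D b_{D'}b_{D''}$ lies in $\cL$ and satisfies $\beta\cL\subset\cL+\pi\cL$, because $\beta=b_{D'}b_{D''}+b_D(\pi-b_D)$.

So modulo $\cL$ only the products of $\pi$ and $\pi^2$ with $\tau_{22},\tau_{24},\tau_{25},\tau_{35}$ remain. We remove three of them.
\begin{itemize}
\item We have $\pi^2\sum b_D^2=\pi\sum b_D^3+\beta\pi^2-3\pi\prod\la_i$, and $\pi^2\in\cL$. So $\pi^2\tau_{22}\in\cL+\pi\cL$.
\item The quotient vanishes in degree 11, which removes $\pi^2\tau_{25}$.
\item In degree 12 it must be spanned by $\pi^2\tau_{35}$. Thus $\pi\tau_{35}$ is non-zero and spans degree 10, which removes $\pi^2\tau_{24}$.\qedhere
\end{itemize}
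\end{proof}

Let $\mathfrak Z$ be the set of fifteen differential operators obtained from \eqref{list} by replacing each $\tau_{ab}$ by $Z_{ab}$.

\subsection{Weights two and three}

In $\delta=\sum_sJ_{1s}^2$ the monomial $T$ occurs only in $J_{12}^2$. Its coefficient is a non-zero constant. It follows that the coefficient of $T$ in any invariant lies in $\Lambda$. In $\tr(Jx)^2$ that coefficient is a non-zero multiple of $\pi$.

Let $\om'\in W'$ be the gradient of $\delta$, and put
\begin{equation}\label{gamma}
\gamma=\tr\big((Jx)^3\big),\qquad \gamma'=\langle\om',(\Lambda^3x)\om'\rangle .
\end{equation}
Both have weight three and degree three, and in both the term $\la_1\la_3\la_5H$ occurs. For $\gamma$, there is exactly one way to obtain $H$ from $J_{35}J_{13}J_{15}$, namely as $(\om_{123}\om_{125})(\om_{124}\om_{156})(\om_{126}\om_{134})$. For $\gamma'$, the monomial $H$ arises in $(\partial\delta/\partial\om_{135})^2$ only from the two tetrads of $14|36|25$ and $16|23|45$.

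By \eqref{sd}, each of the transpositions $(12),(34),(56)$ changes the sign of $H$. Therefore the coefficients of $H$ in $\gamma$ and $\gamma'$ are non-zero multiples of
\[
\epsilon=(\la_1-\la_2)(\la_3-\la_4)(\la_5-\la_6),
\]
and the coefficient of $H$ in any invariant lies in $\epsilon\Lambda$.

A duad outside $\sigma$ lies within a triple of two bisections of the tetrad and of two bisections of the hexad. For a duad of $\sigma$ these numbers are zero and four. So, modulo $P_+$, the field $Z_{ab}$ multiplies the coefficient of $T$ by $-2\tau_{ab}$ and the coefficient of $H$ by $2\tau_{ab}$.

By lemma~\ref{Lam}, the $T$-coefficients of the invariants $Z\delta$, $Z\in\mathfrak Z$, form a basis of $\Lambda$. Their degrees sum to 90. Likewise the $H$-coefficients of the $Z\gamma$ form a basis of $\epsilon\Lambda$, with degree sum 135. Consider the two families
\begin{equation}\label{bases}
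\{\theta_\mu\theta_\nu,\ Z\delta\}\subset\cR_2,\qquad
\{\theta_\kappa\theta_\mu\theta_\nu,\ \theta_\nu\,Z\delta,\ Z\gamma\}\subset\cR_3 .
\end{equation}
Their matrices of coefficients are square and block triangular, with non-singular diagonal blocks. Their degree sums are
\[
11\cdot45+90=15\cdot39,\qquad 66\cdot45+(15\cdot45+10\cdot90)+135=15\cdot312 .
\]
Lemma~\ref{saito} now gives the following.

\begin{proposition}\label{low}
The families \eqref{bases} are $P$-bases of $\cR_2$ and $\cR_3$. In particular, an element of $\cR_2$ without tetrad terms lies in $\cR_1\cR_1$, and an element of $\cR_3$ without hexad terms lies in $\cR_1\cR_2$.
\end{proposition}

\section{Invariants of weight four}\label{s4}

We show here that an invariant of weight four which contains a factor $\om'$ is decomposable. To do so we replace $\om'$ by an independent variable $\eta\in W'$. Let $\cD_m$ be the $P$-module of invariants of $(x,\om,\eta)$ that have degree $m$ in $\om$ and are linear in $\eta$. We regard $\cZ$ as a submodule of $\cD_1$, and put
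\[
\cE=\cZ\,\cR_2+\cR_1\cD_3\subset\cD_5 .
\]

\subsection{The modules $\cD_3$ and $\cE$}

The invariant monomials of $\cD_3$ are the 100 monomials $\eta_\alpha y_\alpha y_\beta^2$ and the 60 conjugates of $\eta_{135}\om_{235}\om_{136}\om_{236}$. The stabilizer of the last monomial has order 12 and contains no transposition.

In $\sum\eta_{rkl}J_{rs}\om_{skl}$ this monomial arises from six terms, one for each $r$, and they form one orbit. For $r=1$ the available labels are $\la_1$, $\la_2$, $\la_3+\la_5$, $\la_3\la_5$ and $\rho=\la_3\la_6+\la_4\la_5$. Over $P$ they generate all invariants of $(35)(46)$, which is the stabilizer of this term. By averaging, every semi-invariant occurs as a coefficient.

Choose homogeneous $X_1,\dots,X_{60}\in\cD_3$ whose coefficients form a basis of the semi-invariants. By \eqref{gut} their degrees sum to 450. A basis of $\cR_1$ times a basis of $\cZ$ gives 100 products with degree sum 900. Since $900+450=15\cdot90$, these 160 elements form a basis of $\cD_3$.

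\begin{lemma}\label{E}
The module $\cE$ is free of rank $1240$, with degree sum $15210$.
\end{lemma}

\begin{proof}
Put $e_I=\prod_{i\in I,\,j\notin I}(\la_i-\la_j)$. The pairing $(f,g)\mapsto\sum_If(I)g(I)/e_I$ on $S^{S_3\times S_3}$ is perfect over $P$, by Poincar\'e duality for the Grassmannian. As $e_{I^c}=-e_I$, it pairs the odd part with the even part.

Let $Z^\nu\in\cZ$ be the homogeneous basis dual to the $\theta_\nu$. Then $Z^{(333)}$ is a non-zero constant. Write $\theta_\nu(\cdot,\cdot)$ for the polarization of $\theta_\nu$. By duality,
\[
\sum_\nu\theta_\nu(u,v)\langle\eta,Z^\nu w\rangle
\]
is, at diagonal $x$, a combination of the monomials $\eta_\alpha u_\alpha v_\alpha w_\alpha$. It is therefore symmetric in $u,v,w\in W$. Regarding $X_j$ as a $W$-valued covariant, we obtain
\[
\sum_\nu\theta_\nu\,\langle\eta,Z^\nu X_j\rangle=\sum_\nu\theta_\nu(\om,X_j)\langle\eta,Z^\nu\om\rangle\in\cZ\,\cR_2 .
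\]
This eliminates the products $\theta_{(333)}X_j$. So $\cE$ is generated by the 700 products of bases of $\cZ$ and $\cR_2$, together with the 540 products $\theta_\nu X_j$ with $\nu\ne(333)$.

Over the fraction field of $S$, the module $\cE$ spans all invariant monomials other than those of hexad type, and there are $700+540$ of them. Hence the generators are independent. Their degree sum is
\[
(70\cdot45+10\cdot585)+(60\cdot36+9\cdot450)=15210.\qedhere
\]
\end{proof}

\subsection{The hexad coefficient}

The remaining 90 monomials of $\cD_5$ are the conjugates of
\[
\mathfrak m=\eta_{123}\,\om_{124}\om_{125}\om_{126}\om_{134}\om_{156}.
\]
The stabilizer of $\mathfrak m$ has order eight and is generated by $(12)$, $(56)$ and $\varsigma=(15)(26)(34)$. These act on $\mathfrak m$ by $-1$, $-1$ and $+1$. For example, by \eqref{sd} the element $\varsigma$ takes the six factors to
\[
-i\eta_{123},\quad -i\om_{124},\quad \om_{156},\quad i\om_{134},\quad i\om_{126},\quad \om_{125},
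\]
and the reflection needed to lift $\varsigma$ to $G$ contributes $(-1)^6$.

Let $\cF\subset S$ be the module of semi-invariants for this character, and $\Pi:S\to\cF$ the projection. By \eqref{gut}, $\cF$ has rank 90 and degree sum 765. Let $h:\cD_5\to\cF$ take the coefficient of $\mathfrak m$. It vanishes on $\cE$.

Let $F(\la_r,\la_k,\la_s,\rho,\rho')$ be a polynomial over $P$ that changes sign under the interchange $\la_r\leftrightarrow\la_s$, $\rho\leftrightarrow\rho'$. Put
\begin{equation}\label{Gam}
Y_{rs}=\sum_kF\,J_{rk}J_{ks},\qquad
\Gamma_F=\langle\eta,Y\cdot\om\rangle=\sum_{r,s}Y_{rs}\sum_{l<m}\eta_{rlm}\om_{slm},
\end{equation}
where $\rho$ and $\rho'$ belong to the first and second factor $J$. The matrix $Y$ is skew and $\delta$ is invariant. Hence \emph{$\Gamma_F$ vanishes when $\eta=\om'$}.

The monomial $\mathfrak m$ arises in \eqref{Gam} only when $\{r,s\}$ is $35$, $36$, $14$ or $24$, and in each case for two values of $k$. These eight terms form one orbit of the stabilizer. Thus $h(\Gamma_F)$ is a non-zero constant times
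\begin{equation}\label{hG}
\Pi\,F(\la_3,\la_1,\la_5,\rho,\rho'),\qquad
\rho=\la_2\la_4+\la_5\la_6,\quad \rho'=\la_2\la_6+\la_3\la_4 .
\end{equation}

\begin{lemma}\label{onto}
Every element of $\cF$ has the form $h(\Gamma_F)$.
\end{lemma}

\begin{proof}
Let $\tau=(35)(46)$. Let $O=P[\la_1,\la_3,\la_5,\rho,\rho']\subset S$, with $\rho,\rho'$ as in \eqref{hG}. We must show that $\Pi$ maps the $\tau$-odd part of $O$ onto $\cF$.

\emph{Step 1: $\Pi$ maps the $\tau$-odd part of $S$ onto $\cF$.} Otherwise some non-zero linear form on $S$ factors through $\Pi$ and is fixed by $\tau$. It changes sign under $(34)=\tau(56)\tau$, and hence under $(15)(26)=\varsigma\,(34)$. But $(15)(26)$ is conjugate to $\tau$ in the group generated by $\tau$, $\varsigma$ and $(56)$. This is a contradiction.

\emph{Step 2: the divided differences of $O$.} Let $\partial f=(f-f^{(12)})/(\la_1-\la_2)$. Write $g\in S^{(12)}$ as $g_0+g_1\la_4+g_2\la_4^2$, with the $g_i$ symmetric in $\la_1,\la_2,\la_4$. Put $\ell(g)=g_2|_{\la_6=\la_3}$. We claim that
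\begin{equation}\label{claim}
\ell(g)=\ell(g^\tau)=0\quad\Longrightarrow\quad g\in\partial O .
\end{equation}

Let $Q=P[\la_3,\la_5]$, and put $p=\la_4$, $q=\la_6$. Modulo the maximal homogeneous ideal of $Q$, the ring $S^{(12)}$ becomes $\C[p,q]/(h_3,h_4)$, with Hilbert function $1,2,3,3,2,1$. In this quotient
\[
\la_1+\la_2=-p-q,\qquad \la_1\la_2=p^2+pq+q^2,\qquad \rho=\la_2p,\qquad \rho'=\la_2q .
\]
Applying $\partial$ gives the following values, up to sign:
\[
\begin{array}{c|cccccccccc}
f&\la_1&\rho&\rho'&\la_1^3&\la_1^2\rho&\la_1^2\rho'&\rho^2&\la_1\rho^2&\la_1\rho'^2&\rho^2\rho'\\\hline
\partial f&1&p&q&pq&q^3&p^3&p^3+p^2q&pq^3&p^3q&p^3q^2
\end{array}
\]
Together with $p^2$ and $q^2$ these form a basis of the quotient. By Nakayama's lemma,
\[
S^{(12)}=\partial O+Q\la_4^2+Q\la_6^2 .
\]

Up to a constant, $\ell(\partial f)$ is the alternating sum of $f$ over the permutations of $1,2,4$, divided by their Vandermonde determinant and evaluated at $\la_6=\la_3$. On that locus the elements of $O$ are symmetric in $\la_2,\la_4$. So $\ell(\partial O)=0$.

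Now let $g=\partial f+b\la_4^2+b'\la_6^2$, with $f\in O$ and $b,b'\in Q$, satisfy the hypothesis of \eqref{claim}. Then $b$ vanishes at $\la_6=\la_3$, so it is divisible by $\psi(\la_3)$, where $\psi$ is the monic quartic with roots $\la_1,\la_2,\la_4,\la_6$. Similarly $b'$ is divisible by $\psi(\la_5)$. By symmetry, it remains to show that $\psi(\la_3)\la_4^2\in\partial O$.

Let $E_1,E_2,E_3\in O$ be the elementary symmetric functions of $\la_3-\la_2$, $u=\la_3-\la_4$ and $\la_3-\la_6$. The element
\[
v=(\la_3-\la_2)(\la_3-\la_6)=\rho'+\la_3^2-\la_3(\la_2+\la_4+\la_6)
\]
lies in $O$. It satisfies $v=u^2-E_1u+E_2$ and $v^2=E_3(u-E_1)+E_2v$. Hence $E_3u$ and $E_3u^2$ lie in $O$, and so does $E_3\la_4^2$. Finally $\psi(\la_3)\la_4^2=\partial\big(\la_1(\la_3-\la_1)E_3\la_4^2\big)$. This proves \eqref{claim}.

\emph{Step 3: correction by the kernel of $\Pi$.} Let $\mathcal N$ consist of the $\tau$-odd polynomials fixed by $(12)$, $(34)$ and $(56)$. We claim that $\ell(\mathcal N)=\ell(S^{(12)})$.

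Put $\la_3=\la_6=\xi$. The elements $\la_3+\la_4-\la_5-\la_6$ and $b_{34}-b_{56}$ of $\mathcal N$ become $\la_4-\la_5$ and $\xi(\la_4-\la_5)$. Three $\tau$-even multipliers become
\[
2\xi+s,\qquad \xi s,\qquad \xi^2+\xi s+\la_4\la_5,\qquad\text{where } s=\la_4+\la_5 .
\]
Over these, the ring $\C[\xi,s,\la_4\la_5]$ is spanned by $1$ and $\xi$. So $\mathcal N$ restricts onto all polynomials that are symmetric in $\la_1,\la_2$ and antisymmetric in $\la_4,\la_5$.

The map $\ell$ is linear over the polynomials symmetric in $\la_1,\la_2,\la_4,\la_5$. Over them its target has the basis $1,\la_5,\la_5^2,\la_5^3$. Modulo their maximal ideal, $\ell$ sends $\la_4^i\la_5^j-\la_4^j\la_5^i$, for $(i,j)=(2,0),(2,1),(3,1),(3,2)$, to $1$, $\la_5$, $-\la_5^2$, $-2\la_5^3$. The claim follows.

Now let $f\in S$ be $\tau$-odd, and choose $g\in\mathcal N$ with $\ell(g)=\ell(\partial f)$. By \eqref{claim} we have $\partial f-g=\partial f'$ for some $f'\in O$, which we may take to be $\tau$-odd. The projection $\Pi$ kills polynomials fixed by $(12)$ or by $(56)$. Hence $\Pi f-\Pi f'=\frac12\Pi((\la_1-\la_2)g)=0$. Step 1 completes the proof.
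\end{proof}

\subsection{The residue on the discriminant}

The kernel of $h$ is larger than $\cE$. We describe the difference.

Put $\la_1=\la_2=\xi$, and consider the plane vectors
\[
w_a=(\om_{156},\om_{256}),\quad w_b=(\om_{146},\om_{246}),\quad
w_c=(\om_{145},\om_{245}),\quad \eta_a=(\eta_{156},\eta_{256}).
\]
For $E\in\cD_5$, the component of multidegree $(1,1,2,2)$ in $(\eta_a,w_a,w_b,w_c)$ is $O(2)$-invariant. Its part that is skew in $\eta_a,w_a$ must therefore have the form
\[
\res(E)\;(\eta_a\wedge w_a)(w_b\wedge w_c)(w_b\cdot w_c).
\]
This defines a polynomial $\res(E)$ in $\xi,\la_3,\dots,\la_6$. It is a semi-invariant of the stabilizer of the pairing $34|56$.

An $O(2)$-invariant with a factor $\eta_a\cdot w_a$, $|w_a|^2$, $|w_b|^2$ or $|w_c|^2$ has no such skew part. Hence $\res(\cE)=0$. Put
\[
\psi_0=\prod_{k=3}^6(\xi-\la_k),\qquad \rho_b=\la_3\la_5+\la_4\la_6,\qquad \rho_c=\la_3\la_6+\la_4\la_5,
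\]
and let $\mathcal T=(\rho_b-\rho_c)\,P[\xi,\rho_b+\rho_c]$. This is the module of all semi-invariants having the character of $\rho_b-\rho_c$. It has rank three over the quotient of $P$ by the discriminant.

\begin{lemma}\label{reslem}
We have $\res(\ker h)=\psi_0\mathcal T$. Every element of $\psi_0\mathcal T$ is the residue of some $\Gamma_F\in\ker h$.
\end{lemma}

\begin{proof}
Take $F=\chi[\la_r,\la_k,\la_s]\,F_1$. Here the first factor is the second divided difference of $\chi$, and $F_1\in(\rho-\rho')P[\la_k,\rho+\rho']$. Then $F$ vanishes when $r,k,s$ are distinct, so $h(\Gamma_F)=0$. Consider the other terms of \eqref{Gam}.
\begin{itemize}
\item If $r,s\ge3$, there is a diagonal factor $J_{kk}$. It supplies a factor $|w|^2$, so the term has no residue.
\item If exactly one of $r,s$ is at least 3, the last sum in \eqref{Gam} involves a coordinate $\om_{12j}$ or $\eta_{12j}$. The term does not reach our multidegree.
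\item If $r,k,s\le2$, the divided difference equals $\psi_0$. The relevant part of the upper $2\times2$ block of $J$ is $2\sum_{j=a,b,c}w_jw_j^t$ plus a scalar matrix built from the $|w_j|^2$. The $j$th summand has $\rho=\rho_j$. For $(r,s)=(1,2)$, the last sum in \eqref{Gam} contains $\eta_a\wedge w_a$.
\end{itemize}
So $\res\Gamma_F$ is a non-zero constant times $\psi_0F_1(\xi,\rho_b,\rho_c)$. These values fill $\psi_0\mathcal T$. They also identify the character of the residue, so all residues lie in $\mathcal T$.

Conversely, let $h(E)=0$ and put $\la_3=\xi$ as well. Extend the four vectors by third components $\om_{356},\om_{346},\om_{345},\eta_{356}$. The component of multidegree $(1,1,2,2)$ is now $SO(3)$-invariant and of even degree. It is therefore a combination of products of inner products. Only two of these products have a residue:
\[
(\eta_a\cdot w_b)(w_a\cdot w_c)(w_b\cdot w_c),\qquad (\eta_a\cdot w_c)(w_a\cdot w_b)(w_b\cdot w_c).
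\]
The first is the only product containing $\eta_a^1w_b^1w_a^2w_c^2w_b^3w_c^3$. This monomial involves six distinct bisections, so it is conjugate to $\mathfrak m$ and has coefficient zero. Thus the first product does not occur, and neither does the second. So $\res E$ vanishes at $\la_3=\xi$. By semi-invariance it is divisible by $\psi_0$.
\end{proof}

Adjoin to a basis of $\cE$ homogeneous lifts of a basis of $\cF$. These 1330 elements generate a free submodule $\cD'\subset\cD_5$ of full rank, and $\cD_5/\cD'\cong\ker h/\cE$. Their determinant has degree
\[
15210+765=15\cdot1059+90 .
\]
Let $\mathfrak q$ be an irreducible element of $P$, and let $l_{\mathfrak q}$ be the length of $\ker h/\cE$ at $\mathfrak q$. Compare our elements with a basis of the localization of $\cD_5$ at $\mathfrak q$. By the first part of lemma~\ref{saito}, their determinant is divisible by
\[
\prod_{i<j}(\la_i-\la_j)^{1059}\,\prod_{\mathfrak q}\mathfrak q^{\,l_{\mathfrak q}} .
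\]
Hence $\sum l_{\mathfrak q}\deg\mathfrak q\le90$.

The quotient $\psi_0\mathcal T$ of $\ker h/\cE$ already has length three at the discriminant, whose degree is 30. So the kernel of $\res$ on $\ker h/\cE$ vanishes at every prime of height one. Since $\cE$ is free and $\cD_5$ is torsion-free, this kernel is zero. Lemmas~\ref{onto} and~\ref{reslem} now show that
\begin{equation}\label{D5}
\cD_5=\cE+\{\Gamma_F\}.
\end{equation}

By complete reducibility, an element of $\cR_4$ lying in the ideal generated by the components of $\om'$ is obtained from an element of $\cD_5$ by setting $\eta=\om'$. This substitution kills the $\Gamma_F$ and takes $\cE$ into $\cR_2\cR_2+\cR_1\cR_3$. We conclude the following.

\begin{proposition}\label{four}
An invariant of weight four that lies in the ideal of $\C[\fp\times W]$ generated by the components of $\om'$ belongs to $\cR_2\cR_2+\cR_1\cR_3$.
\end{proposition}

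\section{The minimal integrity basis}\label{s5}

Let $\cA\subset\cR$ be the subalgebra generated by $\cR_0,\dots,\cR_3$. We shall prove that $\cA=\cR$.

\subsection{Vector fields preserving $\cA$}

A $G$-invariant polynomial vector field on $\fp\times W$ has \emph{weight} $w$ if it raises the degree in $\om$ by $2w$. Fields of weight zero preserve $\cA$. Examples are the $Z_f$ and the fields $L_k:\dot x=x^{k+1}$, $\dot\om=0$. The latter act on coefficients as $\sum\la_i^{k+1}\partial/\partial\la_i$.

\begin{lemma}\label{w1}
Every field $X$ of weight one preserves $\cA$.
\end{lemma}

\begin{proof}
We need only show that $X\cR_3\subset\cA$. This is clear on $\cR_1\cR_2$. By proposition~\ref{low}, the quotient $\cR_3/\cR_1\cR_2$ is spanned over $P$ by the $Z\gamma'$, $Z\in\mathfrak Z$. We have $XZ_{ab}=Z_{ab}X+[X,Z_{ab}]$, and the commutator again has weight one. So it suffices to treat $X\gamma'$ for all $X$ of weight one. As $\gamma'$ is quadratic in $\om'$, proposition~\ref{four} applies to $X\gamma'$.
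\end{proof}

A symmetric polynomial $n(t,u)$ acts on $\fp$ by letting $t$ and $u$ multiply by $x$ on the left and on the right. We write $n\cdot Y$ for the result. We identify a $\fp$-valued covariant $Y$ with the field $\dot x=Y$, $\dot\om=0$.

\begin{lemma}\label{words}
The fields $n\cdot JxJ$ and $n\cdot JxJxJ$ preserve $\cA$.
\end{lemma}

\begin{proof}
Encode the word $x^{a_0}Jx^{a_1}\cdots Jx^{a_w}$ as the monomial $x_0^{a_0}\cdots x_w^{a_w}$. Put
\[
\Phi(r,s;t,u)=\big[2(r-s)^2+2rs+2tu-(r+s)(t+u)\big]\,n(t,u),
\]
and write $\Phi=\sum_jm_j(r,s)n_j(t,u)$ with $m_j$ and $n_j$ symmetric. For $Y=J$ or $Y=JxJ$, consider the sum of Lie brackets $\sum_j[m_j\cdot J,\ n_j\cdot Y]$.

The derivative of $x^a$ along $m\cdot J$ is encoded by $m(r,s)(r^a-s^a)/(r-s)$. Consider the terms in which the new factor $J$ stands to the left of $Y$. Let $r$ and $s$ be the variables on either side of it, and $t$ the variable to the right of $Y$. These terms contribute
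\[
\frac{\Phi(r,s;r,t)-\Phi(r,s;s,t)}{r-s}-\frac{\Phi(r,s;s,t)-\Phi(r,t;s,t)}{s-t}=(r+t-2s)\,n(r,t).
\]
There is a mirror image contribution on the right. For $Y=JxJ$, differentiating the middle $x$ also gives $\Phi(x_1,x_2;x_0,x_3)$.

A monomial that omits an inner variable contains $J^2=\delta$. Such monomials add up to $\delta$ times a field of weight at most one, which preserves $\cA$. Modulo these, the sum of brackets is $-4\,n\cdot JxJ$ for $Y=J$, and $-6\,n\cdot JxJxJ$ for $Y=JxJ$. Lemma~\ref{w1} now gives the two claims in turn.
\end{proof}

\subsection{Closure under products of gradients}

Let $\nabla$ be the gradient in $x$ with respect to the trace form. Put
\[
\{f,g\}_n=\tr\big(\nabla f\;(n\cdot\nabla g)\big),\qquad
\cB=\big\{f\in\cA:\ \{f,\cA\}_n\subset\cA\ \text{for all }n\big\}.
\]
The bracket is a symmetric biderivation, so $\cB$ is a subalgebra. It contains $P$ and $\delta$. It contains $\cR_1$ by lemma~\ref{w1}, and it contains $\tr(Jx)^2$ and $\gamma$ by lemma~\ref{words}.

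The algebra $\cB$ is stable under each $L_k$, since
\[
L_k\{f,g\}_n=\{L_kf,g\}_n+\{f,L_kg\}_n+\{f,g\}_{n'},
\]
where $n'=(t^{k+1}\partial_t+u^{k+1}\partial_u-2h_k(t,u))n$.

There is a similar identity for the $Z_{ab}$ with $a,b\ge2$. Put $\phi(z)=(z-t)(z-u)$ and expand
\begin{equation}\label{resultant}
\phi(z)\phi(z')\big(z^{a-2}z'^{\,b-2}+z^{b-2}z'^{\,a-2}\big)=\sum_{j\ge0}n_j(t,u)\Psi_j(z,z').
\end{equation}
Here $n_0=1$ and $Z_{\Psi_0}=Z_{ab}$, and the other $\Psi_j$ have lower degree.

At diagonal $x$, the derivative of $\phi(x)x^i$ in the direction of the $(r,s)$ entry is the divided difference of $\phi(z)z^i$ at $\la_r,\la_s$. It vanishes for $(t,u)=(\la_r,\la_s)$, including the case $r=s$. Hence, for every $Y\in\fp$, the derivatives of the $Z_{\Psi_j}$ in the directions $n_j\cdot Y$ sum to zero. These derivatives are the only terms by which $Z_{\Psi_j}$ fails to be a derivation of the brackets. Therefore
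\begin{equation}\label{Zid}
\sum_j\Big(Z_{\Psi_j}\{f,g\}_{nn_j}-\{Z_{\Psi_j}f,g\}_{nn_j}-\{f,Z_{\Psi_j}g\}_{nn_j}\Big)=0 .
\end{equation}

\begin{proposition}\label{closed}
$\cB=\cA$.
\end{proposition}

\begin{proof}
We show that $\cR_w\subset\cB$, first for $w=2$ and then for $w=3$, by induction on the degree. In a given degree, $\cB$ already contains the products of invariants of lower weight and the elements of $P_+\cR_w$. By proposition~\ref{low}, it remains to realize the elements \eqref{list} of that degree, modulo $P_+$, as coefficients of $T$ or of $\epsilon H$ in members of $\cB$.

By \eqref{Zid} and the induction hypothesis, $Z_{ab}f\in\cB$ whenever $a,b\ge2$ and $Z_{ab}f$ has the given degree. This realizes every multiple of such a $\tau_{ab}$. Only $1,\tau_{11},\tau_{12},\tau_{13}$ are left.

For $w=2$ use $\delta$, $\tr(Jx)^2$, and the images of $\tr(Jx)^2$ under $L_1$ and $L_2$. Here $L_1\pi=\tau_{12}$ and $L_2\pi=\tau_{13}$.

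For $w=3$ use $\gamma$ and $L_k\gamma$ for $k=2,3,4$. The quotient $L_k\epsilon/\epsilon$ equals $\sum_{D\in\sigma}h_k(D)$. Modulo $P_+$ this is $\frac12\tau_{11}$, $\tau_{12}$ and $\tau_{13}+\frac12\tau_{22}$ respectively.
\end{proof}

\subsection{The main theorem}

Let $\Delta$ be the Laplacian in $x$. It preserves each $\cR_w$, and
\[
\Delta(fg)=f\Delta g+g\Delta f+2\{f,g\}_1 .
\]
So $\Delta$ preserves $\cA$, by proposition~\ref{closed}. The constant coefficient operator $t_k(\partial)$ is a multiple of $(\operatorname{ad}\Delta)^kt_k$. It therefore preserves $\cA$ too.

Give $\C[\fp]$ the Fischer Hermitian product, in which $t_k(\partial)$ is adjoint to multiplication by $t_k$. Give $\C[W]$ any graded Hermitian product. Then the orthogonal complement of $\cA\cap\cR_w$ in $\cR_w$ is a $P$-submodule.

By \eqref{mon} and section~\ref{s3}, $\cA\cap\cR_w$ spans all $M$-invariant monomials of degree $2w$ over the fraction field of $S$. So it has the same rank as $\cR_w$. Its complement is thus a torsion submodule of a torsion-free module, and is zero. Hence $\cA=\cR$.

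By proposition~\ref{low}, the 46 elements $t_1,\dots,t_6$, $\theta_\nu$, $Z\delta$ and $Z\gamma$ are linearly independent modulo products of non-constant homogeneous invariants. They therefore form a minimal set of generators of $\cR$. By proposition~\ref{transfer}, the invariants of $\mathcal{K}^2(\Eth)$ are obtained by factoring out two of these generators, namely $t_1$ and $\delta$. The remaining ones are real when written in the basis $X_i,R_i$. This establishes our main result.

\begin{theorem}\label{main}
The algebra of polynomial $I(\Eth)$-invariants of $\mathcal{K}^2(\Eth)$ is minimally generated by the 44 polynomials
\[
\tr x^k\ \ (2\le k\le6),\qquad \theta_\nu,\qquad Z\delta\ \ (Z\in\mathfrak Z,\ Z\ne1),\qquad Z\gamma\ \ (Z\in\mathfrak Z),
\]
evaluated at $\om=\om_0$ and $\tr x=0$. Here $\nu$ runs over \eqref{nu}, the operators $Z$ are given by \eqref{thetaZ} and \eqref{list}, and $\delta$, $\gamma$ are defined in \eqref{J} and \eqref{gamma}. Every minimal homogeneous generating set has the degrees shown in table~\ref{tg}.
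\end{theorem}

\begin{table}[ht]\centering
\caption{The minimal integrity basis of $\mathcal{K}^2(\Eth)$.}\label{tg}
\begin{tabular}{lccl}\hline\hline
Family&Weight&Number&Degrees\\\hline
$\tr x^k$&0&5&2, 3, 4, 5, 6\\
$\theta_\nu$&1&10&1, 2, 3, 3, 4, 5, 5, 6, 7, 9\\
$Z\delta$&2&14&2, 3, 4, 4, 5, 6, 6, 6, 7, 8, 8, 9, 10, 12\\
$Z\gamma$&3&15&3, 5, 6, 7, 7, 8, 9, 9, 9, 10, 11, 11, 12, 13, 15\\\hline\hline
\end{tabular}
\end{table}

The operators $Z$ are to be applied before setting $\om=\om_0$. At $\om_0$ the operator $J$ kills the $X_i$ and sends $R_i$ to a multiple of $X_i$. Thus $\tr x^2$ and $\gamma$ are constant multiples of the invariants $\Delta_5=\tr(B^2+AC)$ and $\Delta_7=\tr C^3$ of \cite{HMS}.

\section{Application: The equivalence problem}\label{s6}

The invariants of a non-compact group need not separate its orbits. In the present case they do so whenever the matrix $C$ has rank at least two.

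\begin{proposition}
Let $K,K'\in\mathcal{K}^2(\Eth)$, and suppose that the matrix $C$ of $K$ has rank at least two. Then $K$ and $K'$ are $I(\Eth)$-equivalent if and only if the 44 invariants of theorem~\ref{main} agree on them. The hypothesis on the rank cannot be weakened to rank at least one.
\end{proposition}

\begin{proof}
A translation by $v$ fixes $C$ and adds $\hat vC$ to $B$, where $\hat v$ is the skew matrix of $v$. We have $|\hat vC|^2=\tr(C^2)|v|^2-|Cv|^2$. This quadratic form is positive definite exactly when the invariant $d=\det(\tr(C^2)1-C^2)$ is non-zero, that is, when $C$ has rank at least two.

In that case a unique translate $K^\circ$ of $K$ minimizes $|B|^2$. Its parameters are polynomials in those of $K$ divided by a power of $d$. For every polynomial $SO(3)$-invariant $f$, the function $d^Nf(K^\circ)$ is then a polynomial $I(\Eth)$-invariant when $N$ is large.

Suppose the 44 generators agree on $K$ and $K'$. By theorem~\ref{main}, $d(K')=d(K)\neq0$ and $f(K^\circ)=f(K'^\circ)$ for all such $f$. The invariants of the compact group $SO(3)$ separate its orbits, so $K$ and $K'$ are equivalent. The converse is clear.

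For the last assertion take $K_a=R_3\odot R_3+aX_1\odot X_1$. Let $g_t\in G$ multiply $X_1,X_2$ by $t$ and $R_1,R_2$ by $t^{-1}$. The form $\om_0$ is the cyclic sum of $X_1\wedge X_2\wedge R_3$. So $g_t(K_a,\om_0)$ has a limit as $t\to0$, and this limit does not depend on $a$. By proposition~\ref{transfer}, every polynomial invariant is constant on the family. Yet $K_0$ is rotationally symmetric about the third axis and $K_1$ has no rotational symmetry, so they are inequivalent.
\end{proof}

The tensors $K_0$ and $K_1$ belong to the circular cylindrical and the elliptic-hyperbolic webs. It was observed in \cite{HMS} that the fifteen invariants found there fail to distinguish some of the canonical tensors. The example shows that no enlargement of the list of polynomial invariants can remove this failure.

\section{Conclusions}\label{s7}

The local description of the invariants of $\mathcal{K}^2(\Eth)$ given in \cite{HMS} has been replaced by a minimal integrity basis. Its four families correspond to the six eigenvalues of $x$, their ten bisections, and the fifteen tetrads and fifteen hexads.

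The proof treats all curvatures at once. Setting $\delta=1$ instead of $\delta=0$ shows that the same 44 expressions generate the complex $SO(4)$-invariants of algebraic curvature tensors in dimension four, where 38 are known to suffice \cite{Sn}. We have not determined the syzygies among the generators. The corresponding problem in higher dimensions is also left open, since our argument depends on the isomorphism $\mathfrak{sl}_4\cong\mathfrak{so}_6$.

\begin{thebibliography}{99}
\bibitem{DD} M. Daher and P. Donelan, Invariants of the $k$-fold adjoint action of the Euclidean group, arXiv:1504.00436.
\bibitem{Gr} F. D. Grosshans, \emph{Algebraic Homogeneous Spaces and Invariant Theory}, Lecture Notes in Math. 1673, Springer, 1997.
\bibitem{H} J. T. Horwood, On the theory of algebraic invariants of vector spaces of Killing tensors, \emph{J. Geom. Phys.} 58 (2008).
\bibitem{HMS} J. T. Horwood, R. G. McLenaghan and R. G. Smirnov, Invariant classification of orthogonally separable Hamiltonian systems in Euclidean space, \emph{Commun. Math. Phys.} 259 (2005); arXiv:math-ph/0605023.
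\bibitem{LC} A. E. K. Lim and J. Carminati, The determination of all syzygies for the dependent polynomial invariants of the Riemann tensor III, \emph{J. Math. Phys.} 48 (2007).
\bibitem{MMS} J. D. MacArthur, R. G. McLenaghan and R. G. Smirnov, Hamilton--Jacobi theory and moving frames, arXiv:0705.3628.
\bibitem{MR} R. A. E. Mendes and M. Radeschi, Maximality of Laplacian algebras, with applications to invariant theory, arXiv:2012.07914.
\bibitem{Sa} K. Saito, Theory of logarithmic differential forms and logarithmic vector fields, \emph{J. Fac. Sci. Univ. Tokyo} 27 (1980).
\bibitem{Sn} G. E. Sneddon, The identities of the algebraic invariants of the four-dimensional Riemann tensor III, \emph{J. Math. Phys.} 40 (1999).
\bibitem{St} R. P. Stanley, Invariants of finite groups and their applications to combinatorics, \emph{Bull. Amer. Math. Soc.} 1 (1979).
\bibitem{Tw} The first fundamental theorem for the adjoint action of the special Euclidean group on multiple twists, preprint, arXiv:2612.31734.
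\end{thebibliography}

\end{document}
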